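\documentclass[11pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{fact}[lemm]{Fact}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\mathrm{id}}

\title{Persistence and normal hyperbolicity\\ of submanifolds with boundary or corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the compact invariant submanifolds with corners of a $C^1$ diffeomorphism, and more generally the finite complexes of such submanifolds, which persist as stratifications with uniformly locally maximal faces. The normal bundle of each face must be hyperbolic up to the boundary, while domination is required only over the compact invariant subsets of the open face. Equivalently, each face is the transverse intersection of a normally expanded stratification and a normally contracted one. This extends the theorems of Fenichel, Hirsch--Pugh--Shub and Ma\~n\'e to manifolds with corners. It also settles a question of Berger, whose answer is negative as stated and positive after two necessary corrections. Finally, we characterize persistence as a differentiable submanifold with corners.
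\end{abstract}

\section*{Introduction}

Let $M$ be a closed smooth Riemannian manifold of dimension $m$. A \emph{cell} of dimension $d$ is a compact connected $C^1$ submanifold with corners $F\subset M$: suitable $C^1$ charts of $M$ identify it locally with open subsets of $[0,\infty)^d\times\{0\}$. Its topology is arbitrary. Sorting its points by the number of vanishing coordinates and taking connected components, we obtain its \emph{open faces}. The largest one is the interior $\mathring F$.

A \emph{complex} is a finite family $\cK$ of cells with disjoint interiors, such that every open face of a cell of $\cK$ is the interior of a cell of $\cK$. The latter cell is called a \emph{face} of the former. The interiors of the cells are the strata of a stratification of their union $A$. Examples are compact submanifolds with boundary, compact submanifolds with corners whose closed faces are embedded, $C^1$ simplicial complexes, and networks of $C^1$ arcs.

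A stratification is \emph{$a$-regular} if, whenever points $z_k$ of a stratum $X$ tend to a point $z$ of another stratum $Y$, every limit of $T_{z_k}X$ contains $T_zY$. It is \emph{$c$-regular} \cite{Bek} if each stratum $Y$ is the zero set of a $C^1$ function $\rho\ge0$, defined near $Y$, such that for all these sequences $d\rho$ is eventually nonzero on $T_{z_k}X$, and every limit of $T_{z_k}X\cap\ker d\rho$ contains $T_zY$. The second condition implies the first.

Let $f$ be a $C^1$ diffeomorphism of $M$ which preserves every cell of $\cK$. The complex is \emph{persistent} if for each $g$ that is $C^1$-close to $f$ there is a topological embedding $h_g:A\to M$ such that:
\begin{itemize}
\item $h_g$ restricts on each stratum to a $C^1$ embedding with $g$-invariant image;
\item as $g\to f$, the map $h_g$ tends to the inclusion $h_f$, uniformly on $A$ and in the $C^1$ topology on compact subsets of the strata.
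\end{itemize}
A cell $F$ is then \emph{uniformly locally maximal} if it has a compact neighborhood $U_F$ such that $h_g(F)=\bigcap_{n\in\mathbb Z}g^n(U_F)$ for every $g$ close to $f$.

Following \cite{Ber}, a finite stratification of a locally compact subset of $M$ is \emph{normally expanded} if $f$ sends each stratum $X$ into itself and there are $\mu>1$ and a positive continuous function $C$ on $X$ with
\[|Tf^n(v)|\ge C(x)\,\mu^n\max\big(1,\|Tf^n|T_xX\|\big)\,|v|,\qquad v\in T_xM/T_xX,\ n\ge0 .\]
It is \emph{normally contracted} if it is normally expanded by $f^{-1}$. A cell $F$ is the \emph{transverse intersection} of two stratified sets if it is their intersection, their strata meet transversally, and the components of the intersections of strata are the open faces of $F$.

For a submanifold without boundary, normal hyperbolicity implies persistence and uniform local maximality \cite{Fen,HPS}, and Ma\~n\'e proved the converse \cite{Man}. Berger showed that normally expanded submanifolds with corners persist as stratifications, although in general not as differentiable submanifolds \cite{Ber,BerM}. In the last question of \cite{Ber} he asked for the counterpart of Ma\~n\'e's theorem. Is a compact, persistent, uniformly locally maximal submanifold with corners always the transverse intersection of a normally expanded submanifold with corners and a normally contracted one?

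For invariant bundles $E,E'$ over a compact invariant set, write $E\prec E'$ if $\|Tf^n|E_x\|\cdot\|(Tf^n|E'_x)^{-1}\|$ tends to $0$ exponentially, uniformly in $x$. Let $\nu_F=TM_{|F}/TF$ be the normal bundle of a cell $F$.

\begin{defi}
The complex $\cK$ is \emph{normally hyperbolic} if each of its cells $F$ satisfies:
\begin{itemize}
\item[(H)] $\nu_F$ is hyperbolic: over all of $F$, it is the sum of two continuous invariant subbundles $\nu^s_F$ and $\nu_F^u$, uniformly contracted and expanded respectively;
\item[(D)] over every compact invariant subset of $\mathring F$, we have $\nu^s_F\prec TF\prec\nu^u_F$.
\end{itemize}
\end{defi}

Our main result is the following.

\begin{thm}\label{main}
Let $f$ be a $C^1$ diffeomorphism preserving each cell of a complex $\cK$. The following are equivalent.
\begin{enumerate}[(i)]
\item $\cK$ is normally hyperbolic.
\item $\cK$ is persistent and its cells are uniformly locally maximal.
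\item Each cell is the transverse intersection of two $a$-regular stratified sets, one normally expanded and the other normally contracted.
\end{enumerate}
When they hold, the stratification of $h_g(A)$ is $c$-regular for $g$ close to $f$, and the stratifications in (iii) can be chosen $c$-regular.
\end{thm}

\begin{rem}
The implication (ii)$\Rightarrow$(iii) differs from Berger's question in two ways. Local maximality is asked of every face, and the two factors are stratified sets. Section \ref{bord} shows that each change is necessary, already for an arc.
\end{rem}

The second result says exactly when the differentiable structure survives.

\begin{thm}\label{smooth}
Suppose that $\cK$ consists of a cell $N$ and its faces. Then (ii) holds with maps $h_g$ that are $C^1$ embeddings of $N$, tending to the inclusion in the $C^1$ topology, if and only if every face $F$ satisfies (H), and $\nu^s_F\prec TF\prec\nu^u_F$ over all of $F$.
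\end{thm}

\begin{rem}
Normally expanded cells satisfy (iii) with $M$ as second factor. So Theorem \ref{main} contains Berger's theorem for complexes and $C^1$ diffeomorphisms. His theorem also treats endomorphisms, higher smoothness and non-embedded faces, which we do not.
\end{rem}

The classical results on overflowing, locally invariant or noncompact manifolds \cite{Fen,CLY,BC,Eld} assume uniform domination. The results without rate conditions \cite{CK,SC} produce invariant sets and control their topology only in part. The difficulty here is that neither (D) nor persistence gives any control of tangent planes near the boundary, while orbits may a priori come back there infinitely often.

Section \ref{tools} states the results we use. Section \ref{bord} treats the statement for manifolds with boundary and gives the two examples. The theorems are proved in Section \ref{coins}. For (ii)$\Rightarrow$(i) we perturb near periodic orbits, a strategy that goes back to \cite{ManE}, using rapidly oscillating shears. For (i)$\Rightarrow$(ii) we treat a family of perturbations as one diffeomorphism and apply Bekka's isotopy theorem. The control functions are smoothed exit times. They are close relatives of the invariant functions constructed in \cite{Ber}, where $c$-regularity was anticipated in the expanded case.

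\section{Cocycles, periodic orbits and isotopies}\label{tools}

We use freely the basic properties of dominated splittings: adapted metrics, invariant cones, robustness, strong stable manifolds and the finest dominated splitting \cite{HPS,BDV,Gou}. An invariant subbundle that dominates its quotient, or is dominated by it, has a unique invariant complement. Cocycles act on dual bundles by the inverse transpose. An open set is \emph{trapping} if its closure is sent into it. A chain transitive set has no trapping subset other than itself and $\emptyset$.

\begin{fact}[\cite{SS,Sel}]\label{sel}
Suppose that a linear cocycle over a homeomorphism of a compact metric space has no nonzero bounded orbit. Then the vectors with bounded forward orbit form a closed set, and so do those with bounded backward orbit. The cocycle is hyperbolic if these two sets span every fiber. This is the case when the base is chain transitive.
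\end{fact}

\begin{fact}[see \cite{Sch}]\label{erg}
We have $E\prec E'$ if and only if, for every ergodic measure, all Lyapunov exponents of $E$ are smaller than all those of $E'$. A bundle is uniformly contracted if and only if its exponents are negative for every ergodic measure.
\end{fact}

Recall also that an ergodic measure of $f|F$ whose exponents in $TF$ are all negative is carried by a \emph{sink} of $f|F$, that is, a hyperbolic attracting periodic orbit. Indeed, some iterate contracts a small ball of $F$ about a typical point into itself.

A \emph{periodic limit} is a Hausdorff limit of periodic orbits of diffeomorphisms $f_n$ that tend to $f$ in the $C^1$ topology. Periodic limits are invariant and chain transitive, and they form a compact family.

\begin{fact}[Pugh's closing lemma \cite{PR,Arn}]\label{pugh}
Every point $y$ of a limit set $\omega(x)$ belongs to a periodic limit contained in $\omega(x)$. The same holds for $\alpha(x)$.
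\end{fact}

The localization is part of Pugh's construction. The closed orbit comes from an arbitrarily late segment of the orbit of $x$, modified only in small neighborhoods of finitely many iterates of $y$.

\begin{lemm}\label{diag}
Let $\Lambda$ be a periodic limit, let $E_1\prec\dots\prec E_l$ be the finest dominated splitting of $TM_{|\Lambda}$, and let $x\in\Lambda$. There are $g_n\to f$, periodic points $p_n\to x$ of $g_n$ whose orbits tend to $\Lambda$, and multiples $q_n$ of their periods, with the following property. The map $T_{p_n}g_n^{q_n}$ is diagonalizable, its eigenvalues $0<\lambda_1<\dots<\lambda_l$ differ from $1$, and its eigenspaces tend to $E_1(x),\dots,E_l(x)$.
\end{lemm}

\begin{proof}
By Theorem 2 of \cite{BB} and the comments after it (see also \cite{BGV}), we can perturb along the approximating orbits so that, in the continuation of each $E_i$, all eigenvalues have the same modulus. If the periods are bounded, $\Lambda$ is itself such an orbit. Now consider a linear map whose eigenvalues all have modulus $\lambda$. Write it as a sum of companion matrices, and perturb each characteristic polynomial so that its roots are simple and equal to $\lambda$ times roots of unity. After a slight rescaling, a power of the map is a positive homothety other than the identity. Franks' lemma \cite{Fra} realizes this change.
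\end{proof}

\begin{fact}[Bonatti--Crovisier \cite{BC}]\label{bc}
Let $K$ be a compact invariant set of a $C^1$ diffeomorphism, with a splitting $E\prec E^{uu}$ of the tangent bundle in which $E^{uu}$ is expanded. Suppose that no strong unstable leaf contains two points of $K$. Then $K$ lies in the interior of a locally invariant $C^1$ submanifold $S$, tangent to $E$ along $K$.
\end{fact}

The hypothesis holds if $K$ lies in a cell tangent to $E$, that is, with $TF\subset E$ along $K$. Indeed, short chords of the cell cannot approach $E^{uu}$. The distance to $S$ is expanded near $K$, so every forward orbit that stays close to $K$ lies in $S$.

\begin{fact}[Bekka's isotopy theorem \cite{Bek}]\label{isot}
Let $I\ni0$ be an open interval. Let $\hat A\subset M\times I$ be a closed set with a finite $c$-regular partition into $C^1$ submanifolds, the frontier of each lying in pieces of smaller dimension. Suppose that the projection $t$ to $I$ is a submersion on each piece. Then there is a homeomorphism $(\hat A\cap\{t=0\})\times I\to\hat A$ over $I$, equal to the identity for $t=0$, which is a $C^1$ diffeomorphism on each piece.
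\end{fact}

As for Whitney stratifications \cite{GWPL}, the frontier condition need not be assumed. The theorem is usually stated for smooth strata, and we reduce to that case by induction on the dimension. In the complement of the smaller pieces, a piece is made smooth by a $C^1$ diffeomorphism that preserves $t$ and is arbitrarily close to the identity in the strong $C^1$ topology. If it is close enough, it extends by the identity to a $C^1$ diffeomorphism of $M\times I$, and such maps preserve $c$-regularity. In the same way, $c$-regular stratifications are locally topologically trivial along their strata.

\section{Normally hyperbolic manifolds with boundary}\label{bord}

For manifolds with boundary, Theorem \ref{main} and Lemma \ref{facet} below give the following statement.

\begin{coro}
Let $N$ be a compact connected submanifold with boundary, and let $f$ preserve $N$ and each component of $\partial N$. The stratification $(\partial N,\mathring N)$ is persistent, with $N$ and $\partial N$ uniformly locally maximal, if and only if:
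\begin{itemize}
\item $\partial N$ is normally hyperbolic in the classical sense;
\item the normal bundle of $N$ is hyperbolic;
\item $\nu_N^s\prec TN\prec\nu_N^u$ over the compact invariant subsets of $\mathring N$.
\end{itemize}
In that case each component of $\partial N$ is an attractor or a repeller of $f|N$.
\end{coro}

The invariant segment of \cite[\S2.1]{Ber}, at whose endpoints the differential is a homothety, satisfies these conditions but not those of Theorem \ref{smooth}.

\subsection{A persistent, uniformly locally maximal arc that is not normally hyperbolic}

Let $M$ be a circle containing an arc $U=[-1,2]$, and let $f$ send $U$ increasingly into its interior. Suppose that the fixed points in $U$ are a source at $1/2$, a sink at $1$, and the point $0$, near which $f(x)=x-x^3$. For $g$ close to $f$, the maximal invariant set in $U$ is the interval between the two extreme fixed points. These tend to $0$ and $1$ as $g\to f$. So $N=[0,1]$ is persistent and uniformly locally maximal.

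However, $N$ is not a transverse intersection as in (iii). The endpoint $0$ would have to be a stratum of one of the factors, and it is neither expanded nor contracted. Local maximality must therefore be required of the faces too.

\subsection{A normally hyperbolic arc whose stable set is not a manifold with corners}

Let $N\subset\R^3\subset\mathbb S^3$ be the segment from $p=(0,0,0)$ to $q=(0,0,1)$. Let $\psi$ be a diffeomorphism of $\R$, equal to $8z$ near $0$ and to $(z+1)/2$ near $1$, with $\psi(z)>z$ on $(0,1)$. Let $\beta$ be a nonzero smooth function supported in $(z_0,8z_0)$, with $z_0>0$ small. Consider a diffeomorphism given near $N$ by
\[f(x,y,z)=\big(x/2,\ 2y+\beta(\psi(z))\,x/2,\ \psi(z)\big).\]
The endpoints are saddles. The cocycle $\nu_N$ is triangular with diagonal $(1/2,2)$, so it is hyperbolic. Condition (D) is void. Thus $N$ and its endpoints satisfy Theorem \ref{main}.

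The stable manifold of $p$ is the $x$-axis. That of $q$ is $\{y=\sigma(z)x,\ z>0\}$, where $\sigma=0$ for $z\ge z_0$ and $\sigma\circ\psi=4\sigma+\beta\circ\psi$. So $\sigma\not\equiv0$, and $\sigma(z/8)=\sigma(z)/4$ for $z\le z_0$. It follows that $\sigma(8^{-n}z_0)=0$, while $\sigma(z)/z$ is unbounded. At a point $(x,0,0)$ with $x\ne0$, the three coordinate directions are therefore limits of chords of $W^s(p)\cup W^s(q)$. No $C^1$ surface contains a neighborhood of $p$ in this set.

Suppose that $N$ were the transverse intersection of submanifolds with corners $N^s$ and $N^u$, normally expanded and contracted respectively. Their dimensions add up to $4$, and they are at least $2$ because of the saddles $q$ and $p$. So $N^s$ is a surface. It coincides with $W^s(q)$ near $q$, and hence near $N\setminus\{p\}$. Being locally invariant at $p$, it contains a neighborhood of $p$ in $W^s(p)\cup W^s(q)$. This is a contradiction.

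\section{Normally hyperbolic manifolds with corners}\label{coins}

\subsection{Attracting and repelling facets}

A \emph{facet} of a cell $F$ is a face $H$ of codimension one. It carries the invariant line bundle $L_H=TF/TH\subset\nu_H$, and $\nu_F=\nu_H/L_H$ over $H$. Since faces are embedded, the proper faces of $F$ are the components of the intersections of facets. Over a face $Z$ we have an isomorphism of cocycles
\begin{equation}\label{lines}
TF/TZ\simeq\bigoplus_{H\supset Z}L_H .
\end{equation}
When $\nu_H$ is hyperbolic, let $H^s$ and $H^u$ be the sets of points where $L_H\subset\nu_H^s$ and $L_H\subset\nu^u_H$ respectively. They are disjoint, compact and invariant.

\begin{lemm}\label{facet}
Suppose that $\nu_H$ is hyperbolic.
\begin{enumerate}[(a)]
\item If $y\in H$ and no nonzero vector of $\nu_F(y)$ has a bounded orbit, then $y\in H^s\cup H^u$.
\item There are $\lambda<1$ and a $C^1$ function $x_H$ on $M$, positive on $F\setminus H$, zero on $H$ and with $dx_H|TF\ne0$ along $H$, such that on $F$ we have $x_H\circ f\le\lambda x_H$ near $H^s$ and $x_H\le\lambda\, x_H\circ f$ near $H^u$.
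\end{enumerate}
\end{lemm}

\begin{proof}
Suppose that $L_H(y)$ is spanned by $v^s+v^u$, with both components nonzero. Then $v^s$ and $-v^u$ define the same nonzero vector of $\nu_F$, and its orbit is bounded. This proves (a). For (b), multiply any defining function of $H$ by a positive function, so that $|dx_H|$ is close on $L_H$ to an adapted norm.
\end{proof}

If $F$ and $H$ both satisfy (H), then $H=H^s$ or $H=H^u$ by connectedness. We call $H$ \emph{attracting} or \emph{repelling} accordingly.

\subsection{Persistence implies normal hyperbolicity}\label{conv}

Assume (ii). We prove (H) and (D) for a cell $F$ by induction on its dimension $d$, so they hold for its proper faces. Put $X=\mathring F$, $F_g=h_g(F)$ and $X_g=h_g(X)$.

\paragraph{i. Flatness.}
Let $x\in X$. Take a chart at $x$ in which $F\subset\R^d\times\{0\}$, and a small box $Q$ about $x$. For every $\eta>0$ there is a $C^1$-open neighborhood $\cU$ of $f$ such that:
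\begin{itemize}
\item[(F1)] for $g\in\cU$, the set $F_g\cap Q$ lies in the graph of an $\eta$-Lipschitz $C^1$ map from a box of $\R^d$ to $\R^{m-d}$;
\item[(F2)] if $g\in\cU$ tends \emph{uniformly} to $g_0\in\cU$ and $y\in X_{g_0}\cap Q$, then near $y$ the sets $F_g$ are graphs over a fixed ball, and they converge uniformly to $F_{g_0}$.
\end{itemize}
Indeed, by persistence $F_g\cap Q$ is the whole of such a graph. Since $F_g$ is the maximal invariant set in $U_F$, its limit points lie in $F_{g_0}$, and this gives (F2). We call a $d$-plane \emph{flat} if it is the graph of a linear map of norm at most $\eta$.

At a periodic point in $X$, the normal cocycle has no eigenvalue of modulus one that belongs to an invariant complement of $TF$. Otherwise Franks' lemma would give $g$ arbitrarily close to $f$ with a segment of periodic points, issued from that point in a direction of the complement. This segment would lie in $F_g$, against (F1). This settles the case $d=0$, and we now assume $d\ge1$.

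\paragraph{ii. Domination over periodic limits.}

\begin{prop}\label{dom}
Let $\Lambda\subset F$ be a periodic limit containing a point $x$ at which (F1) and (F2) hold. Then there is an invariant splitting $TM_{|\Lambda}=E^-\oplus TF\oplus E^+$ with $E^-\prec TF\prec E^+$.
\end{prop}

\begin{proof}
We use the notation of Lemma \ref{diag} and put $T=T_xF$. The orbit of $p_n$ lies in $U_F$, so $p_n\in F_{g_n}$. The plane $T_{p_n}F_{g_n}$ is invariant under $Tg_n^{q_n}$, hence is the sum of its intersections with the eigenspaces. It tends to $T$ by (F1). Thus $T=\bigoplus_i(T\cap E_i(x))$.

In each of the next two steps we first choose $\eta$ small, then $n$ large. We write $g_0,p,q$ for $g_n,p_n,q_n$, and $B=T_pg_0^q$. We then fix $\eps>0$ so small that the perturbations defined below stay in $\cU$. The point $p$ is hyperbolic. So for every $j$ there are points $y\in X_{g_0}$, arbitrarily close to $p$, whose iterates $g_0^s(y)$, $|s|\le qj$, are distinct. We put $y_i=g_0^{qi}(y)$.

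\emph{Step 1: each $T\cap E_k(x)$ is $0$ or $E_k(x)$.} Otherwise choose a nonzero $e\in T\cap E_k(x)$ and $w\in E_k(x)\setminus T$. Choose a linear form $\ell$ with $\ell(e)=1$ that vanishes on $w$ and on $E_i(x)$ for $i\ne k$. For small $\eta$, no flat plane contains $w$, and $\ell>1/2$ on the lift of $e$ to any flat plane. These properties survive a small change of $w$ and $\ell$. So we may assume $Bw=\lambda_kw$, $\ell\circ B=\lambda_k\ell$ and $\ell(w)=0$. Then $J=\id+\eps\,\ell(\cdot)w$ is unipotent and commutes with $B$.

Fix $j$ and $y$. For $1\le i\le j$, take a bump function $\chi_i$ equal to $1$ near $y_i$. We choose their supports disjoint and away from the other points of the orbit segment. Put
\[\varphi(z)=z+\eps\sum_{i=1}^j\delta^i\chi_i(z)\sin\big(\ell(z)/\delta^i\big)\,w,\qquad g=\varphi\circ g_0 .\]
The $C^1$ distance from $\varphi$ to the identity is at most $\eps|\ell||w|+O(\delta)$. So $g\in\cU$ for small $\delta$, and $g\to g_0$ uniformly as $\delta\to0$.

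By (F2) there is $z\in F_g$ tending to $y$. For $i=1,\dots,j$ in turn, move $g^{qi}(z)$ inside $F_g$ by $O(\delta^i)$, along the lift of $e$, until the phase $\ell(g^{qi}z)/\delta^i$ belongs to $2\pi\mathbb Z$. The maps $g^{\pm1}$ are uniformly Lipschitz, so this changes the earlier phases by $O(\delta)$. In the end all the phases are $O(\delta)$ modulo $2\pi$. As $\ell\circ\varphi=\ell$, the derivative of $\varphi$ is $J+o(1)$ at each of the $j$ visits of this orbit to its support.

The tangent planes of $F_g$ at the points $g^{qi}(z)$ are flat. Let $\delta\to0$, then $y\to p$, then $j\to\infty$. We obtain a plane $P$ such that $(JB)^iP$ is flat for every $i\ge0$.

All eigenvalues of the $d$-th exterior power of $JB$ are positive. Hence $(JB)^iP$ converges to a $JB$-invariant flat plane $P_\infty$. The unipotent part $J$ of $JB$ is a polynomial in $JB$, so it preserves $P_\infty$. Since $\ell|P_\infty\ne0$, we get $w\in P_\infty$, a contradiction.

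\emph{Step 2: the indices $i$ with $E_i(x)\subset T$ are consecutive.} Otherwise there are $a<b<c$ such that $T$ contains $E_a(x)$ and $E_c(x)$ but not $E_b(x)$. Call an eigenspace of $B$ horizontal if the corresponding $E_i(x)$ lies in $T$, and vertical otherwise. Flat planes are graphs of bounded slope from the horizontal sum to the vertical sum. Take unit eigenvectors $e_a,w,e_c$ for $\lambda_a,\lambda_b,\lambda_c$, and a form $\ell$ vanishing on the vertical sum with $\ell(e_a)=\ell(e_c)=1$. Let $\chi$ be a bump function equal to $1$ near $y$ and supported away from the rest of the orbit segment. Put
\[\varphi(z)=z+\eps\delta\,\chi(z)\sin\big(\ell(z)/\delta\big)\,w,\qquad g=\varphi\circ g_0 .\]
For small $\delta$, the sets $F_g$ and $\varphi^{-1}(F_g)$ are graphs near $y$, over a fixed horizontal ball. Let $u^+$ and $u^-$ be their components in the eigenspace of $\lambda_b$. Then
\begin{equation}\label{jump}
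u^+-u^-=\eps\delta\sin(\ell/\delta)\,w .
\end{equation}
The tangent planes of the first graph are sent to flat planes by $Tg_0^{qj}$, and those of the second by $Tg_0^{-qj}$. The map $B$ multiplies the slope from the $i$-th eigenspace to the $b$-th by $\lambda_b/\lambda_i$. So if $j$ is large and then $y$ is close to $p$, we have near $y$
\[|\partial_{e_a}u^+|\le\eps/4,\qquad|\partial_{e_c}u^-|\le\eps/4 .\]
Take the alternating sum of \eqref{jump} over the vertices of a parallelogram with sides $\pi\delta e_a$ and $\pi\delta e_c$, based at a point where the sine equals $1$. The right side has norm $4\eps\delta$. The left side has norm at most $\pi\eps\delta$, a contradiction.

\emph{Step 3.} We have shown that $T=E_a(x)\oplus\dots\oplus E_c(x)$ for some $a\le c$. Consider the points of $\Lambda$ where $TF$ lies in a thin cone about $E_a\oplus\dots\oplus E_l$. They form a trapping set containing $x$, hence all of $\Lambda$. Therefore $TF\subset E_a\oplus\dots\oplus E_l$ on $\Lambda$. Using $f^{-1}$, we also get $TF\subset E_1\oplus\dots\oplus E_c$.
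\end{proof}

Suppose that a chain transitive set $\Lambda\subset F$ carries such a splitting and that $E^+$ is not expanded. By Fact \ref{erg}, some ergodic measure has a nonpositive exponent in $E^+$, and hence only negative exponents in $TF$. So $\Lambda$ contains a sink of $f|F$, and must equal it. Thus:
\begin{equation}\label{sink}
\text{$E^+$ is expanded unless $\Lambda$ is a sink of $f|F$;\quad $E^-$ is contracted unless $\Lambda$ is a source.}
\end{equation}

\paragraph{iii. Recurrence does not mix the faces.}
Let $\Omega$ be the union of the periodic limits contained in $F$. It is compact, and it contains $\alpha(x)$ and $\omega(x)$ for every $x\in F$ by Fact \ref{pugh}.

The cocycle $\nu_F$ is hyperbolic over each of these periodic limits $\Lambda$. If $\Lambda$ meets $X$, this follows from Proposition \ref{dom}, from \eqref{sink}, and for sinks and sources from the end of paragraph i. If $\Lambda\subset\partial F$, note that $\nu_F^*\subset\nu_H^*$ over each facet $H$. Hence
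\begin{equation}\label{dual}
\nu_F^*\text{ has no nonzero bounded orbit over }\partial F,
\end{equation}
and Fact \ref{sel} applies.

By Lemma \ref{facet}, $\Omega\cap H\subset H^s\cup H^u$ for each facet $H$. For small $r>0$, the set $\Omega\cap\{x_H<r\}$ therefore splits into a part near $H^s$, which is trapping for $f|\Omega$, and a part near $H^u$, which is trapping for $f^{-1}|\Omega$. A chain transitive subset of $\Omega$ that meets one of these parts is contained in it, and hence in $H^s$ or $H^u$. So $\Omega\cap H^s$ and $\Omega\cap H^u$ are open and closed in $\Omega$. This has two consequences.

First, $\Omega$ meets each open face in a compact set. The splittings of Proposition \ref{dom} extend to nearby invariant subsets of $F$, and they are determined by $TF$. By compactness of the family of periodic limits, they form one dominated splitting over $\Omega\cap X$.

Second, for $x\in X$ the set $\omega(x)$ lies in a single open face $\mathring Z$. Moreover $\omega(x)\subset H^s$ for every facet $H\supset Z$, because the positive numbers $x_H(f^nx)$ tend to $0$. So over $\omega(x)$ there is a dominated splitting
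\begin{equation}\label{om}
E^-\oplus TZ\oplus E^+\qquad\text{with}\qquad TF\subset E^-\oplus TZ .
\end{equation}
For $Z\ne F$, the splitting comes from the induction hypothesis and the inclusion from \eqref{lines}. The bundle $E^-$ is contracted if $x\notin\Omega$, since $\omega(x)$ is then not a source. The bundle $E^+$ is expanded, except perhaps when $\omega(x)$ is a sink of $f|F$ in $X$.

\paragraph{iv. Transversality along the other orbits.}
Let $x\in X\setminus\Omega$ and $T=T_xF$. Let $C^+\subset T_xM$ be the subspace of vectors whose forward iterates stay in a cone about $E^-\oplus TZ$. It has the dimension of this bundle and contains $T$. The directions of the iterates of all other vectors approach $E^+$.

Let $W^+$ be the local strong stable manifold of $x$ associated with $E^-$. If $\omega(x)$ is a sink of $f|F$ in $X$, it is a hyperbolic periodic orbit of $f$, and we take instead the full local stable manifold of $x$. Put $S^+=T_xW^+$. In both cases $C^+\subset S^++T$. Define $C^-,W^-,S^-$ in the same way for $f^{-1}$.

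\begin{lemm}\label{trans}
We have $(S^++T)\cap(S^-+T)=T$ and $\dim C^++\dim C^-\ge m+d$.
\end{lemm}

\begin{proof}
The point $x$ is not in the closure of the rest of its orbit. After shrinking $W^\pm$, the discs $f^n(W^+)$ and $f^{-n}(W^-)$ lie in $U_F$ for $n\ge0$, and for $n\ge1$ they stay away from a small ball $V$ about $x$. We use perturbations $g=\varphi\circ f$ with $\varphi$ supported in $V$.

Suppose that the first assertion fails. Then there are $v\ne0$ in $\R^{m-d}$ and points $a_t\in W^-$, $b_t\in W^+$, at distance $O(t)$ from $x$, whose normal coordinates are both $tv+o(t)$. We can send $a_t$ to $b_t$ by a map $\varphi$ that preserves $F$ and tends to the identity in the $C^1$ topology as $t\to0$. To do so, translate along $F$ by $O(t)$ with a fixed cut-off, and then correct by $o(t)$ in a ball of radius $t|v|/2$. The $g$-orbit of $b_t$ stays in $U_F$. So $F_g$ contains both $F$ and $b_t$, against (F1).

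For the second assertion, take $\varphi$ close to the identity and fixing $x$, with $C^+$ and $T_x\varphi(C^-)$ in general position. The orbit of $x$ is unchanged, so $x\in X_g$. It suffices to show that $T_xX_g\subset C^+\cap T_x\varphi(C^-)$. By symmetry we treat only $C^+$. Suppose that $v\in T_xX_g\setminus C^+$. Its iterates under $Tg$ and $Tf$ agree, and their directions approach $E^+$.

If $Z=F$, the forward orbit of $x$ stays in a compact subset of $X$. There $TX_g$ is close to $TX$, so this is impossible.

If $Z\ne F$, fix a neighborhood of $\omega(x)$ on which $g=f$ and on which a thin cone about $E^+$ is invariant and expanded. Iterate a short curve of $X_g$ tangent to $v$. We obtain a curve of $F_g$ that starts at a point of $F$, is tangent to this cone, and has a small length $r$ independent of $\varphi$. By \eqref{om}, its other end is at distance at least $cr$ from $F$, with $c>0$ independent of $\varphi$. This is impossible when $h_g$ is close to the inclusion.
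\end{proof}

Counting dimensions in Lemma \ref{trans}, we obtain
\begin{equation}\label{split}
C^\pm=S^\pm+T,\qquad \nu_F(x)=C^+/T\oplus C^-/T .
\end{equation}
Every sink of $f|F$ in $X$ attracts points of $X\setminus\Omega$. For these points the first equality says that $E^+$ contains no stable direction. So $E^+$ is expanded over sinks too, and likewise $E^-$ is contracted over sources.

\paragraph{v. Conclusion.}
Let $x\in X\setminus\Omega$. By \eqref{split}, the vectors of $C^+/T$ tend to zero in the future and those of $C^-/T$ in the past. So a vector of $\nu_F^*(x)$ with bounded orbit vanishes. The same holds over $\Omega$ by paragraph iii, and over $\partial F$ by \eqref{dual}. Fact \ref{sel} thus applies to $\nu_F^*$ over $F$.

Let $B^+$ and $B^-$ be the closed sets of covectors with bounded forward and backward orbit. Their fibers meet trivially. They span the fiber of $\nu_F^*$ over $\Omega$. They also span it over $X\setminus\Omega$, where they contain the annihilators of $C^+$ and $C^-$. Since $X$ is dense and $B^\pm$ are closed, $\dim B^++\dim B^-\ge m-d$ everywhere on $F$. This proves (H).

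Over $\Omega\cap X$, the bundles $E^-$ and $E^+$ now project onto $\nu^s_F$ and $\nu_F^u$. Every invariant measure on $F$ is carried by $\Omega$, so Fact \ref{erg} gives (D). \qed

\subsection{Normal hyperbolicity implies persistence}\label{direct}

Assume (i). Every facet of every cell is then attracting or repelling.

\paragraph{i. The cells are isolated.}
For $z$ near a cell $F$, put $\Delta(z)=\dist(z,F)$ and choose a nearest point $y\in F$. Let $v(z)=v^s(z)+v^u(z)$ be the class of $\exp_y^{-1}z$ in $\nu_F(y)$. Put $x_H^-=\max(-x_H,0)$. The tangent cone of $F$ at $y$ consists of the vectors of $T_yF$ with $dx_H\ge0$ for all facets $H\ni y$. So $\Delta$ is comparable to $|v|+\sum_Hx_H^-$. With adapted norms, there is $\lambda<1$ such that, as $\Delta=\Delta(z)\to0$,
\begin{gather}
|v^s(fz)|\le\lambda|v^s(z)|+o(\Delta),\qquad |v^u(z)|\le\lambda|v^u(fz)|+o(\Delta),\label{e1}\\
x_H^-(fz)\le\lambda x_H^-(z)+O(|v(z)|)+o(\Delta)\qquad\text{for $H$ attracting.}\label{e2}
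\end{gather}
For $H$ repelling, \eqref{e2} holds with $f^{-1}$ in place of $f$.

Estimate \eqref{e1} is the first order expansion of $f$, since short chords of $F$ are almost tangent to $F$. For \eqref{e2}, note that $x_H(fz)\ge0$ unless $y$ is within $O(\Delta)$ of a point $y_0\in H$. In that case expand at $y_0$, where $d(x_H\circ f)-a\,dx_H$ vanishes on $TF$ for some $a\in(0,\lambda]$.

Consider a full orbit along which $\delta=\sup\Delta$ is small. Taking suprema in \eqref{e1} gives $\sup|v|=o(\delta)$. Then \eqref{e2} gives $\sup x_H^-=o(\delta)$, and so $\delta=0$. Thus $F$ is the maximal invariant set of $f$ in a compact neighborhood $U_F$.

It suffices to show that every sequence $g_n\to f$ has a subsequence for which the maps $h_{g_n}$ exist, have the required properties, and tend to the inclusion. Pass to a subsequence at $C^1$ distance $o(4^{-n})$ from $f$. Interpolating with bump functions, we get a $C^1$ diffeomorphism
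\[G(x,t)=(f_t(x),t)\quad\text{of }M\times\mathbb S^1,\qquad f_0=f,\quad f_{2^{-n}}=g_n,\]
with $TG=Tf\times\id$ along $t=0$. We identify $M$ with $M\times\{0\}$. We work in $\{|t|<\tau\}$ and reduce $\tau$ finitely many times.

\paragraph{ii. Stable manifolds of the cells.}
Let $F^+$ be $F$ minus its repelling facets. By Lemma \ref{facet}, it is the basin of an attractor $K_F$ of $f|F$, which is the largest compact invariant subset of $F^+$. Let $E_F\subset TM_{|F}$ be the preimage of $\nu_F^s$. By \eqref{lines}, we have $E_Z\subset E_F$ along each face $Z$, with equality when $\mathring Z\subset F^+$.

The support of an ergodic measure on $K_F$ is contained in every facet that it meets. So it is a compact subset of some $\mathring Z\subset F^+$. Condition (D) for $Z$ and Fact \ref{erg} give $E_F\prec\nu_F^u$ over $K_F$. Fact \ref{bc}, applied to $G$, now gives a locally invariant submanifold $S_F$, tangent to $E_F\oplus\R$ along $K_F$. It contains a neighborhood of $K_F$ in $F$, because $K_F$ is an attractor of $f|F$.

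We claim that $K_F$ is also an attractor in $S_F\cap M$. Consider a backward orbit in $S_F\cap M$ that stays close to $K_F$. Along it $v^u=o(\Delta)$, since $z$ and its nearest point $y$ both lie in $S_F$. Also $x_H^-=0$ for every repelling facet. Taking suprema in \eqref{e1} and \eqref{e2}, we see that the orbit lies in $F$, and hence in $K_F$. This proves the claim.

So $K_F$ has arbitrarily small trapping neighborhoods in $S_F\cap M$, and they continue to the slices of $S_F$ for small $t$. Let $D_F$ be the union of these continuations, so that $G(D_F)\subset D_F$. Let $T_F=\{r<r_0\}$ be a thin tube over $D_F$, whose fibers lie in the slices, where $r$ is a $C^1$ adapted Euclidean norm on the fibers. For some $1<\mu<C$,
\begin{equation}\label{tube}
\mu r\le r\circ G\le Cr\quad\text{on }\overline{T_F},\qquad\text{and}\qquad G(z)\in T_F\ \text{ if }z\in\overline{T_F}\text{ and }Cr(z)<r_0 .
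\end{equation}
Here closures are taken in $\{|t|<\tau\}$. The forward orbits that stay in $T_F$ are exactly those of $D_F$. If $T_F$ is small, it carries an open cone field $\mathcal C$ of covectors which contains the conormal bundle of $\overline{D_F}$ and is invariant under pull-back. By domination, a covector over $D_F$ whose forward iterates all lie in $\overline{\mathcal C}$ is conormal to $D_F$.

Call $F$, and the components of the intersections of its repelling facets, the \emph{repelling faces} of $F$. The sets $R^+$, for $R$ a repelling face, partition $F$. For a face $Z$, let $R=R(Z)$ be the repelling face with $\mathring Z\subset R^+$. Then $K_Z\subset K_R$, the set $K_Z$ is an attractor of $f|R$, and $TF\cap E_R=TR$ along $R$. We may therefore choose the tubes, by decreasing dimension, so small that for all $Z\subset F$:
\begin{itemize}
\item $T_Z\subset T_R$, so that $D_Z$ is open in $D_R$, and $T_Z$ lies over the interior of $U_F$;
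\item $\overline{T_Z}$ meets only those repelling facets of $F$ that contain $Z$;
\item near $\overline{T_Z}$ we have $R\subset S_Z$, and on $F$ the function $r$ of $T_Z$ is comparable to $\dist(\cdot,R)$;
\item the tubes of distinct repelling faces of $F$ are disjoint.
\end{itemize}

\paragraph{iii. The stable set of a cell.}
Fix $F$, and let $W$ be the set of points whose forward $G$-orbit stays over $U_F$. Since $F$ is isolated, orbits of $W$ that start close to $F$ stay close to $F$. We only consider the part of $W$ in a small neighborhood of $F$. For a repelling face $R$, let $W_R\subset W$ be the set of points whose orbit enters $D_R$.

\begin{lemm}\label{type}
Near $F$, the sets $W_R$ partition $W$. Near a point of $W_R$, the set $W_R$ coincides with $G^{-n}(D_R)$ for large $n$, and the other points of $W$ belong to sets $W_{R'}$ with $R'\supsetneq R$.
\end{lemm}

\begin{proof}
There are $r_1>0$ and $\mu'>1$ with the following property. For each $\sigma\in(0,r_1)$ and each repelling facet $H$, close enough to $F$,
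\begin{equation}\label{esc}
x_H\ge\sigma\quad\Longrightarrow\quad x_H\circ G\ge\mu'\min(x_H,r_1).
\end{equation}
So along an orbit of $W$, either $x_H<\sigma$ at all times, or $x_H>r_1$ from some time on. If $\sigma$ is small, the orbit stays close to one component $R$ of the intersection of the facets of the first kind. Once $x_H>r_1$ for all the others, it follows a fine pseudo-orbit in a fixed compact subset of $R^+$, the basin of $K_R$. After a bounded further time it stays in $T_R$, and so in $D_R$.

A facet of the second kind remains so for nearby orbits, with the same time. This gives the last assertion and the local inclusion $W_R\subset G^{-n}(D_R)$. The reverse inclusion holds because $G(D_R)\subset D_R$.
\end{proof}

Thus each $W_R$ is a $C^1$ submanifold. Let $N(z)$ be the conormal space at $z\in W$ of the one containing $z$. For $z\in R^+$, the space $N(z)$ is the annihilator of $E_R(z)\oplus\R$. Indeed, the iterates of $E_R(z)\oplus\R$ and of $T_zW_R$ both approach $TS_R$, and by domination only one plane of this dimension does so.

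\paragraph{iv. Control functions.}
Fix a cell $Z$, with the function $r$ and the constants of \eqref{tube}. Let $\psi$ be a smooth function, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2C^2,\infty)$, with $\psi'<0$ in between. For small $\delta>0$, define on $T_Z\setminus D_Z$ the smoothed exit time
\[\theta(z)=\sum_{n\ge0}\psi\big(r(G^nz)/\delta\big),\]
where the sum stops as soon as $r(G^nz)\ge2C^2\delta$. This function is $C^1$, and $\theta\circ G=\theta-1$ where $r\le\delta$.

An orbit that starts with $0<r\le\delta$ meets the shell $\Gamma=\{\delta\le r\le C\delta\}$ at a time $n\le\theta$, and $d\theta$ is the pull-back of its value there. So $|d\theta|$ grows at most exponentially with $\theta$, while $\theta\ge\log(\delta/r)/\log C$. For a large constant $\kappa$, the function $\rho^s_Z=e^{-\kappa\theta}$, extended by $0$ on $D_Z$, is therefore $C^1$. Near a point whose orbit enters $D_Z$ at time $n$, we put $\theta=n+\theta\circ G^n$. This germ does not depend on $n$. If $\nu_Z^u=0$, then $T_Z=D_Z$ and $\rho_Z^s=0$.

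\begin{prop}\label{control}
For a suitable choice of the numbers $\delta$, the following holds near each cell $F$. Let $Z$ be a face of $F$, let $R=R(Z)$, and let $z\in W$ be a point whose orbit enters $D_Z$. If $z_k\in W\setminus W_R$ tends to $z$, then $d\theta(z_k)\notin N(z_k)$ for large $k$, and every limit of $N(z_k)\oplus\R\,d\theta(z_k)$ is contained in $N(z)$.
\end{prop}

\begin{proof}
We first show that, for small $\delta$, at every point of $\overline\Gamma\cap F$,
\begin{equation}\label{shell}
d\theta\notin N,\quad\text{and all nonzero vectors of }N\oplus\R\,d\theta\text{ lie in }\mathcal C .
\end{equation}
On the shell we have
\[-\delta\,d\theta=\sum_{n=0}^{n_0}c_n\,d(r\circ G^n),\qquad c_n\ge0 .\]
The integer $n_0$, an upper bound for the $c_n$, and a positive lower bound for $c_1$ are independent of $\delta$. As $\delta\to0$, the forms $d(r\circ G^n)$ stay bounded and approach the conormal bundle of $S_Z$. The same is then true of $\delta\,d\theta$.

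Let $\zeta\in\overline\Gamma\cap F$, let $y\in R$ be a nearest point, and put $w=\zeta-y$ in a chart. Then $|w|$ is comparable to $\delta$. Since $G^n(y)\in S_Z$ and $r$ is a norm on the fibers,
\[d(r\circ G^n)(w)=r(G^n\zeta)+o(\delta)\ge\delta/2 .\]
So $|\delta\,d\theta(w)|\ge c|w|$, with $c>0$ independent of $\delta$.

On the other hand, $\zeta\in R'^+$ for a repelling face $R'\supsetneq R$. The vector $w$ is a chord of $R'$, so the unit covectors of $N(\zeta)$ are $o(|w|)$ on $w$. Hence the angle between $d\theta$ and $N(\zeta)$ is bounded below. Moreover $E_{R'}$ is continuous on $R'$ and contains $E_R$ along $R$. So $N(\zeta)$ is $o(1)$-close to a subspace of the conormal space of $S_Z$ at $y$. This proves \eqref{shell}. We fix $\delta$ so that it holds for all the cells $F\supset Z$.

We now argue by decreasing induction on $R$. For $R=F$ there is nothing to prove. By Lemma \ref{type} and the induction hypothesis, if points of $W$ tend to $\zeta\in\overline\Gamma\cap F$, then every limit of their spaces $N$ is contained in $N(\zeta)$. By compactness, \eqref{shell} holds at all points of $W\cap\Gamma$ close enough to $F$.

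Let $z$ and $z_k$ be as in the statement. After iterating, we may assume that $z\in D_Z$. The orbit of $z_k$ stays in $T_Z$ until it meets $\Gamma$, close to $F$, at a time $n_k\to\infty$. Both $N$ and $d\theta$ are invariant along this segment. Pulling back \eqref{shell}, we see that $N(z_k)\oplus\R\,d\theta(z_k)$ is a direct sum whose first $n_k$ iterates lie in $\overline{\mathcal C}$. Any limit has all its forward iterates in $\overline{\mathcal C}$, so it is conormal to $D_Z$.
\end{proof}

Taking $Z=R$, we see in particular that the union of the spaces $N(z)$ is closed over $W$ near $F$.

\paragraph{v. The continuation of a cell.}
We apply paragraphs ii--iv also to $G^{-1}$, and distinguish the two sets of objects by superscripts $s$ and $u$. For $G^{-1}$, the repelling faces $R$ are replaced by attracting faces $P$. Each face $Z$ of $F$ is a component of $R(Z)\cap P(Z)$.

For a cell $Z$, let $\hat Z$ be the maximal invariant set of $G$ in $U_Z\times(-\tau,\tau)$. It is closed, and it is close to $Z$ when $\tau$ is small. Let $\hat X_Z\subset\hat Z$ be the set of points whose forward orbit enters $D^s_Z$ and whose backward orbit enters $D_Z^u$. Then $\hat X_Z\cap M=\mathring Z$.

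The sets $\hat X_Z$, for $Z$ a face of $F$, partition $\hat F$. Indeed, let $z\in\hat F\cap W_R^s\cap W^u_P$. By \eqref{esc}, its whole orbit stays close to $R$, and similarly to $P$. So it stays close to one component $Z$ of $R\cap P$, and $z\in\hat Z$. As in Lemma \ref{type}, its forward orbit ends near a fixed compact subset of $Z^+$ and therefore enters $D_Z^s$. The same holds in the past, so $z\in\hat X_Z$. Conversely, $\hat X_Z\subset\hat F\cap W^s_{R(Z)}\cap W^u_{P(Z)}$, and distinct components of $R\cap P$ are a positive distance apart.

By Lemma \ref{type}, $\hat X_Z$ coincides near each of its points with $W^s_{R(Z)}\cap W^u_{P(Z)}$. At the points of $F$, the spaces $N^s$, $N^u$ and $\R\,dt$ are independent, by (H). As $N^s$ and $N^u$ are closed, they remain independent on $\hat F$ for small $\tau$. So $\hat X_Z$ is a $C^1$ submanifold of dimension $\dim Z+1$, its conormal bundle is $N^s\oplus N^u$, and $t$ is a submersion on it. Its frontier lies in the sets $\hat X_Y$, for $Y$ a proper face of $Z$.

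The germs of $\rho=\rho_Z^s+\rho^u_Z$ define a $C^1$ function near $\hat X_Z$ whose zero set is $\hat X_Z$. It does not depend on $F$. Let $z_k\in\hat F\setminus\hat X_Z$ tend to $z\in\hat X_Z$. By Proposition \ref{control}, the spaces
\[N^s(z_k)+\R\,d\rho_Z^s\qquad\text{and}\qquad N^u(z_k)+\R\,d\rho_Z^u\]
accumulate only on subspaces of $N^s(z)$ and $N^u(z)$ respectively. Moreover, for large $k$, either $d\rho^s_Z\notin N^s(z_k)$ or $d\rho_Z^u\notin N^u(z_k)$. Since $N^s(z)$ and $N^u(z)$ are independent, it follows that $d\rho\notin N^s(z_k)\oplus N^u(z_k)$. It also follows that every limit of $N^s(z_k)\oplus N^u(z_k)\oplus\R\,d\rho$ lies in $N^s(z)\oplus N^u(z)$. Taking annihilators, this is $c$-regularity. Adding $\R\,dt$ shows that each slice is $c$-regular too.

By Fact \ref{isot}, $\hat F$ is trivial over $(-\tau,\tau)$. In particular $\hat X_F$ is connected.

\paragraph{vi. The continuation of the complex.}
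It remains to show that $\hat X_F\cap\hat X_{F'}=\emptyset$ for distinct cells. Let $z$ belong to both. For small $\tau$, its forward orbit ends close to $K_F\cap K_{F'}$. This set is the union of the $K_Z$ over the common faces with $\mathring Z\subset F^+\cap F'^+$. For such a face, $D^s_Z$ is a neighborhood of $K_Z$ in both $D^s_F$ and $D^s_{F'}$. So $W^s_F$ and $W^s_{F'}$ coincide near $z$, and likewise $W_F^u$ and $W^u_{F'}$.

Thus two pieces that meet have the same dimension, and their intersection is open in both. It is also closed in both, since frontiers lie in pieces of smaller dimension. By connectedness $\hat X_F=\hat X_{F'}$, so $F=F'$.

Fact \ref{isot} now applies to $\hat A=\bigcup_F\hat F$. It gives embeddings $h_t:A\to M$ that are continuous in $(x,t)$, and of class $C^1$ in $(x,t)$ on each stratum. The map $h_0$ is the inclusion, the images of the strata are $f_t$-invariant, and $h_t(F)$ is the maximal invariant set of $f_t$ in $U_F$. Taking $t=2^{-n}$ proves (ii), together with the $c$-regularity of the continuation. \qed

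\subsection{Stable and unstable stratifications}

\paragraph{(i) implies (iii).}
The cell $F$ is the maximal invariant set of the compact, forward invariant set $W\cap M$. Let $A^s$ be a small trapping neighborhood of $F$ in it, partitioned by the manifolds $W_R\cap A^s$. This partition is $c$-regular by Proposition \ref{control}. Its pieces are normally expanded, since orbits enter $D_R$ in locally bounded time and the estimates there are uniform.

To check the frontier condition, let $R\subsetneq R'$. By local triviality, the closure of $W_{R'}\cap A^s$ meets $W_R\cap A^s$ in an open set. This set contains $K_R$. Each point of $W_R\cap A^s$ has an iterate in it, and so belongs to it.

Define $A^u$ in the same way for $f^{-1}$. Then $A^s\cap A^u=F$, because $F$ is isolated. Paragraph v of \S\ref{direct} shows that the intersection is transverse.

\paragraph{(iii) implies (i).}
Let $F=A^s\cap A^u$. For $y\in F$, let $B^s(y)\subset\nu_F^*(y)$ consist of the covectors that vanish on the stratum of $A^s$ through $y$. Define $B^u(y)$ similarly. Both families are closed by $a$-regularity, and they meet trivially by transversality. Over the dense connected set $\mathring F$ they are complementary. So they are complementary continuous invariant subbundles over $F$.

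By normal expansion, every vector of $B^s$ tends to zero in the future. By compactness, $B^s$ is uniformly contracted. Likewise $B^u$ is uniformly expanded, which gives (H). On a compact subset of $\mathring F$, the functions $C(x)$ in the definitions of normal expansion and contraction are bounded below. This gives (D) and completes the proof of Theorem \ref{main}. \qed

\subsection{Proof of Theorem \ref{smooth}}

\paragraph{The condition is necessary.}
By Theorem \ref{main}, each face $F$ satisfies (H). We may assume $d=\dim F\ge1$, and we use the notation of \S\ref{conv}. Property (F1) now holds at every point of $F$.

So does (F2). Indeed, the maps $h_g$ are uniformly bi-Lipschitz. As $g\to g_0$ uniformly, any limit of them embeds $(F,\partial F)$ in $(F_{g_0},\partial F_{g_0})$, by local maximality of the faces. It is onto by invariance of domain. Thus $F_g$ tends to $F_{g_0}$, while $\partial F_g$ stays away from any given point of $X_{g_0}$.

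Proposition \ref{dom} therefore applies to every periodic limit in $F$, and these carry all the ergodic measures. By \eqref{sink}, Fact \ref{erg} and symmetry, it remains to show that $E^+$ is expanded over a sink of $f|F$ lying in $\partial F$. Take $x\in X$ in its basin, so that $x\notin\Omega$. Define $C^+$ using the splitting $E^-\oplus TF\oplus E^+$ over the sink. The planes $TF_g$ are now close to $TF$ along the whole forward orbit. So the case $Z=F$ of the proof of Lemma \ref{trans} gives $\dim C^++\dim C^-\ge m+d$. As $\dim C^-=d+\operatorname{rank}\nu^u_F$, we get $\operatorname{rank}E^-\ge\operatorname{rank}\nu_F^s$. Since $E^-$ is contracted and $\nu_F$ is hyperbolic, $E^+$ is expanded.

\paragraph{The condition is sufficient.}
We use the notation of \S\ref{direct}. For each face $F$, Fact \ref{bc} applies to $G$ and to $G^{-1}$ with $K=F$. Intersecting the two submanifolds, we get a $C^1$ submanifold $V_F\supset\hat F$, tangent to $TF\oplus\R$ along $F$.

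Let $H_1,\dots,H_k$ be the facets of $N$ through a point $y$. Near $y$, project the manifolds $V_{H_i}$ into $V_N$ by a $C^1$ retraction. We obtain hypersurfaces $\{x_i=0\}\supset\hat H_i$. Here $(x_1,\dots,x_k,t)$ is part of a system of coordinates on a cube of $V_N$, in which $N=\{t=0,\ x_1\ge0,\dots,x_k\ge0\}$.

For $I\subset\{1,\dots,k\}$, let $Z_I$ be the face through $y$ cut out by the $H_i$ with $i\in I$. We claim that near $y$,
\[\hat Z_I=\{x_i=0\text{ for }i\in I,\ \ x_j\ge0\text{ for }j\notin I\}.\]
Argue by decreasing induction on $I$. In the manifold $\{x_i=0,\ i\in I\}$, the set $\hat Z_I$ is closed and $\hat X_{Z_I}$ is open. By induction, their difference is the boundary of the orthant above. So $\hat X_{Z_I}$ is a union of components of the complement of this boundary. The slice $t=0$ shows that it is the open orthant.

Hence, for small $\tau$, $\hat N$ is a $C^1$ submanifold with corners, and $t$ is a proper submersion on each of its faces. Give it a compatible smooth structure for which $t$ is smooth. Ehresmann's theorem then provides $C^1$ embeddings $h_t$ of $N$ that tend to the inclusion. \qed

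\section{Remarks and questions}

The proof shows that persistence constrains the dynamics inside each cell. Every facet attracts or repels, and every chain transitive subset of a cell lies in a single open face. For instance, an invariant polygon bounded by a heteroclinic cycle never satisfies (ii), however strong its normal contraction and expansion are.

\paragraph{Questions.}
\begin{itemize}
\item What replaces (H) and (D) for an arbitrary Whitney stratification? A stratum may then contain orbits homoclinic to a smaller one, so paragraph iii of \S\ref{conv} has no direct analogue.
\item Does Theorem \ref{main} extend to endomorphisms with critical points, if local maximality is understood in the inverse limit?
\item Is there a version for flows? At a singularity the flow direction degenerates, and the perturbations of Proposition \ref{dom} have to be replaced.
\end{itemize}

\end{document}
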